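\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\D}{\Delta}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\vac}{\left|0\right\rangle}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\peak}{\mathrm{peak}}
\newcommand{\Top}{\mathrm{top}}

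\begin{document}

\begin{center}
{\LARGE\bfseries A short proof of Zhu's theorem\\ for charged conformal blocks\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}

\noindent
{\small\textbf{Abstract.}
Arakawa, van Ekeren and Li have extended Zhu's theorem to a class of quasi-lisse vertex algebras, using conformal blocks attached to an elliptic curve with a line bundle. We give a short proof of their main theorem, that trace functions on stable modules converge and span these blocks. Nakayama's lemma at the cusp gives spanning at a generic point, and differentiating one identity gives it everywhere. No Frobenius expansions or logarithms occur. We take the rationality hypothesis in the form in which the original proof uses it, namely semisimplicity of the stable Zhu algebra. An example shows that the theorem fails if only the category of stable modules is assumed semisimple.}

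\section{Introduction}

For a lisse rational vertex algebra, Zhu \cite{Z} proved that every genus-one conformal block is a combination of traces on irreducible modules, and deduced that these traces are modular. Arakawa, van Ekeren and Li \cite{AEL} have carried this result beyond the lisse case. They equip a conformal vertex algebra $(V,\omega)$ of central charge $\mathsf c$ with a current $h$, and study the functions
\[
S_W(u,\al,\tau)=\tr_W u_0\,y^{h_0}q^{L_0-\mathsf c/24},\qquad y=e^{2\pi i\al},\quad q=e^{2\pi i\tau},
\]
on what they call stable modules $W$. A point $(\al,\tau)$ determines an elliptic curve with a line bundle, and thereby a space $\CC(\al,\tau)$ of charged conformal blocks.

The aim of this note is a short proof of their main theorem \cite[Theorems 1.2 and 7.19]{AEL}. We use their definitions, which are recalled below, and none of their results. Suppose that $V$ is strongly generated by finitely many homogeneous vectors, with charges at most $N\geq1$ in absolute value. Put
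\[
\CY=\{(\al,\tau)\mid 0<-N\im(\al)<\im(\tau)\},
\]
and let $A=A^{\stab}(V)$ be the stable Zhu algebra.

\begin{thm}\label{thm:main}
Let $(V,\omega,h)$ be a finitely strongly generated, stably quasi-lisse, charged conformal vertex algebra.
\begin{enumerate}
\item[(1)] Up to isomorphism there are finitely many irreducible stable $V$-modules $W^1,\dots,W^k$. The series $S_{W^i}$ converge on $\CY$ to flat sections of $\CC$, which are linearly independent at every point.
\item[(2)] If $A$ is finite dimensional and semisimple, or more generally if $\dim A/[A,A]=k$, then the $S_{W^i}$ form a basis of $\CC(\al,\tau)$ at every point of $\CY$.
\end{enumerate}
\end{thm}

The hypothesis of (2) differs from the printed one, and it has to. In \cite{AEL} the vertex algebra is assumed \emph{stably rational}, meaning that its category of finitely generated stable modules is semisimple. This assumption enters the proof only through \cite[Proposition 7.7]{AEL}, which asserts that it makes $A$ finite dimensional and semisimple. With the definition read literally, both that proposition and the spanning statement are false, as we show in Section \ref{sec:example}. Theorem \ref{thm:main} covers every case in which the conclusion of that proposition holds, and Proposition \ref{prop:rational} identifies these cases. Semisimplicity of $A$ is also the property that the proof of \cite[Theorem 7.9]{AEL} verifies for admissible $W$-algebras.

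Jacobi invariance \cite[Theorem 1.3]{AEL} then follows from a brief computation. Let $\CX\supset\CY$ be the set of $(\al,\tau)\in\C\times\CH$ with $c\al\notin\Z+\Z\tau$ for $1\leq c\leq N$, where $\CH$ is the upper half plane.

\begin{thm}\label{thm:Jacobi}
Under the hypotheses of Theorem \ref{thm:main}(2), the $S_{W^i}$ continue analytically along all paths in $\CX$. The transform \eqref{eq:transform} of $S_{W^i}$ by an element of $SL_2(\Z)\ltimes\Z^2$, continued back to $\CY$ along any such path, is a linear combination of $S_{W^1},\dots,S_{W^k}$ with constant coefficients.
\end{thm}

Let us describe the proof of Theorem \ref{thm:main}, which is complete by the end of Section \ref{sec:exhaustion}. In the coordinates $x=y^{-1}$ and $p=qy^N$ the domain $\CY$ is given by $|x|,|p|<1$. Each trace is a monomial times a power series in $x$ and $p$, and one differential equation forces it to converge. At the cusp $x=p=0$ the coinvariants become a quotient of $A/[A,A]$, so Nakayama's lemma yields an identity
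\begin{equation}\label{eq:intro}
\varphi\cdot v\equiv\sum_i S_{W^i}(v)\,e_i\qquad\text{for all $v$}
\end{equation}
in the coinvariants, with $\varphi\neq0$ holomorphic on $\CY$. Since the traces are flat, every derivative of $\varphi$ occurs in an identity of the same kind. At any given point one of these derivatives is nonzero, and the corresponding identity expresses every block at that point in terms of traces.

The proof in \cite{AEL} follows Zhu in expanding an arbitrary flat section. It uses Noetherianity of a ring of twisted Eisenstein series, integrability of the connection, local freeness, an isospectrality lemma and a Frobenius theorem with parameters. It then subtracts traces and eliminates logarithms, first in $y$ and again in $q$. None of these steps is needed here. In particular we neither use nor reprove the holonomicity theorem \cite[Theorem 1.1]{AEL}.

Most of our ingredients have a history. The trace identities and the reduction by conformal weight are due to Zhu; see \cite{DLM00,MTZ,AK,AEL} for the twisted and quasi-lisse versions. Computing the rank of conformal blocks at a nodal curve goes back to Tsuchiya, Ueno and Yamada \cite{TUY}. The appearance of the cocentre of Zhu's algebra at the nodal elliptic curve is discussed in \cite{EH}, and in the lisse setting Arike and Nagatomo \cite{AN} bound the number of one-point functions by its dimension. Analogues for graded traces on associative algebras occur in \cite{KMP,ESt}. The differentiation of \eqref{eq:intro} adapts the idea behind local freeness of coherent sheaves with connection \cite[Proposition 8.8]{Katz}.

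Two recent papers, both without line bundles, are closest in method. Gao and Liu \cite{GL} show for lisse rational vertex algebras that traces form a frame. They combine independence at the cusp with a rank formula, which they obtain from the factorisation and local freeness theorems. Shan, Yan and Zhu \cite{SYZ} study the elliptic coinvariants of a quasi-lisse vertex algebra, identify the nodal fibre, and show that torsion is supported on the discriminant. For spanning by traces they appeal to \cite{Z}.

\section{Elliptic curves, line bundles, and elliptic functions}

\subsection{Coordinates at the cusp}

Put $x=y^{-1}$ and $p=qy^N$, so that $\CY$ is defined by $|x|<1$ and $|p|<1$. Let $\OO$ be the ring of holomorphic functions on $\CY$. Let $R\subset\OO$ be the ring of power series in $x,p$ that converge on the open unit bidisc, and let $K\subset\C(\!(x)\!)(\!(p)\!)$ be its fraction field. Set
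\[
R_\infty=K\cap\bigl(\C[\![x]\!]+p\,\C(\!(x)\!)[\![p]\!]\bigr).
\]
Putting first $p=0$ and then $x=0$ defines a homomorphism $R_\infty\to\C$, the \emph{value at the cusp}. An element with nonzero value is invertible. Hence $R_\infty$ is a local ring, and we write $\mathfrak m$ for its maximal ideal.

Given $c\in\Z$, we abbreviate
\[
\la_n=y^{-c}q^n=x^{c+nN}p^n\qquad(n\in\Z).
\]
Call $(c,n)$ \emph{positive} if $n>0$, or if $n=0$ and $c>0$, and \emph{negative} if $(-c,-n)$ is positive. Then $\la_n\in\mathfrak m$ for positive pairs and $\la_n^{-1}\in\mathfrak m$ for negative pairs. This element of $\mathfrak m$ is a nonconstant monomial of $\C[x,p]$ whenever $|c|\leq N$ or $|c|\leq|n|N$.

\subsection{Sections of line bundles}

For $\xi=(\al,\tau)$ let $\CF_c(\xi)$ be the space of meromorphic functions $f(w)$ on $\C^\times$, with poles only in $q^\Z$, such that
\[
f(qw)=y^cf(w).
\]
These are the sections, regular away from the origin, of a degree zero line bundle on $\C^\times/q^\Z$. We write $\CF_c$ for the $\OO$-module of families of such functions that depend holomorphically on $\xi\in\CY$ and have poles of bounded order. The notation $f'$, $f^{(j)}$ refers to the derivation $w\partial_w$.

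Consider the twisted Weierstrass function
\begin{equation}\label{eq:P}
P_c(w)=\frac{w}{w-1}-\sum_{n>0}\frac{\la_n}{1-\la_n}w^n-\sum_{n\leq0}\frac{1}{1-\la_n}w^n,
\end{equation}
where the term $n=0$ is omitted if $c=0$. When no denominator vanishes, the sums converge for $|q|<|w|<|q|^{-1}$. The coefficient of $w^n$ in the Laurent expansion of $P_c$ is $-1/(1-\la_n)$ just inside the unit circle and $-\la_n/(1-\la_n)$ just outside it, except that for $c=n=0$ these coefficients are $0$ and $1$. So $P_c$ extends meromorphically to $\C^\times$, with
\begin{equation}\label{eq:period}
P_c(qw)=y^cP_c(w)-\delta_{c,0}.
\end{equation}
The \emph{standard functions of charge $c$} are $P_c,P_c',P_c'',\dots$ if $c\neq0$, and $1,P_0',P_0'',\dots$ if $c=0$.

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item[(1)] The Laurent coefficients of $P_c$ at $w=1$ lie in $R_\infty$, and in $R$ if $|c|\leq N$. At the cusp $P_c$ becomes $w/(w-1)$ if $c\leq0$, and $1/(w-1)$ if $c>0$.
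\item[(2)] A standard function of charge $c$ lies in $\CF_c$ if $|c|\leq N$. In general it does so after multiplication by a nonzero element of $\OO$.
\item[(3)] For every $\xi$, the space $\CF_c(\xi)$ is spanned by values at $\xi$ of $\C[y^{\pm1},q^{\pm1}]$-linear combinations of standard functions that are holomorphic in $(\al,\tau)$ near $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms of \eqref{eq:P} with $n\neq0$ and $|n|N\geq|c|$ have coefficients in $p^{|n|}R$, of size $O(|p|^{|n|})$ locally uniformly on the bidisc. The finitely many remaining coefficients lie in $R_\infty$, and in $R$ if $|c|\leq N$. All coefficients vanish at the cusp except that of $w^0$ for $c>0$. This gives (1), and clearing finitely many denominators gives (2).

By Riemann--Roch, the elements of $\CF_c(\xi)$ with a pole of order at most $j\geq1$ form a space of dimension $j$. This proves (3) for $c=0$. For $c\neq0$, choose $m$ so that $\la_n(\xi)\neq1$ for all $n\neq m$. Then
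\[
(1-\la_m)P_c\qquad\text{and}\qquad(w\partial_w-m)^jP_c\quad(j\geq1)
\]
are holomorphic near $\xi$. At $\xi$ the first is nonzero with at most a simple pole, and the others have poles of order $j+1$. Hence they span.
\end{proof}

\section{Vertex algebras and charged conformal blocks}

\subsection{Vertex algebras}

A \emph{charged conformal vertex algebra} is a conformal vertex algebra $(V,\omega)$, whose conformal weights are integers bounded below, together with a primary vector $h\in V_1$ such that $h_nh=2\kappa\delta_{n,1}\vac$ for $n\geq0$ and $h_0$ is diagonalisable with integer eigenvalues. The eigenspace $V^{(c)}$ of $h_0$ consists of the vectors of \emph{charge} $c$. We write $Y(a,z)=\sum a_{(n)}z^{-n-1}=\sum a_nz^{-n-\D_a}$ for $a$ of weight $\D_a$, and extend all such notation linearly in $a$.

We fix a finite set of strong generators, homogeneous in weight and charge, with charges in $[-N,N]$, and call them simply \emph{generators}. Thus $V$ is spanned by the monomials $u^1_{(-j_1)}\cdots u^s_{(-j_s)}\vac$ in generators, with all $j_i\geq1$.

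Let $R_V=V/V_{(-2)}V$ be Zhu's Poisson algebra, with product $a_{(-1)}b$ and bracket $a_{(0)}b$. Let $R_V^h$ be its quotient by the ideal, for the product, generated by the vectors of nonzero charge. This is a Poisson quotient of $R_V^{(0)}$, and $V$ is \emph{stably quasi-lisse} if $\operatorname{Spec}R_V^h$ has finitely many symplectic leaves. We assume this from now on. Etingof and Schedler \cite{ES} proved that a finitely generated Poisson algebra with finitely many symplectic leaves is finite dimensional modulo the span of its brackets. So
\begin{equation}\label{eq:ES}
\dim R_V^h/\{R_V^h,R_V^h\}<\infty.
\end{equation}

Zhu's operators $Y[a,z]=Y(e^{zL_0}a,e^z-1)$ define a second vertex algebra structure on $V$, isomorphic to the first, in which $\omega$ and $h$ correspond to $\hat\omega=\omega-\frac{\mathsf c}{24}\vac$ and $h$ \cite{Z}. (Our $z$ is $2\pi i$ times that of \cite{AEL}.) For a Laurent series $f$ in $w-1$ put
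\[
a(f)=\res_{w=1}f(w)\,w^{\D_a-1}Y(a,w-1)=\res_{z=0}f(e^z)\,Y[a,z].
\]
If $a,b$ are homogeneous and $f$ begins with $(w-1)^n$, then
\begin{equation}\label{eq:leading}
a(f)b=a_{(n)}b+\text{terms of lower weight}.
\end{equation}
We have $h(1)=h_0$ and $\hat\omega(1)=L_{-1}+L_0$. The translation and commutator formulas for $Y[-,z]$ read
\begin{equation}\label{eq:comm}
(\hat\omega(1)a)(f)=-a(f'),\qquad[b(g),a(f)]=\sum_{j\geq0}\frac1{j!}\bigl(b(z^j)a\bigr)(g^{(j)}f).
\end{equation}
Finally, let $f\in\C[w^{\pm1},(w-1)^{-1}]$ have expansions $\sum f_n^\infty w^n$ at $\infty$ and $\sum f_n^0w^n$ at $0$. The Borcherds identity says that on any $V$-module
\begin{equation}\label{eq:Bor}
(a(f)b)_m=\sum_{n\in\Z}\bigl(f_n^\infty\,a_nb_{m-n}-f_n^0\,b_{m-n}a_n\bigr).
\end{equation}

\subsection{Charged conformal blocks}

Put $\partial_1=y\partial_y$ and $\partial_2=q\partial_q$, and define operators on $\OO\otimes V$ by
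\[
D_1=\partial_1+h(P_0),\qquad D_2=\partial_2+\hat\omega(P_0).
\]
The following are the definitions of \cite[Section 3.2]{AEL}, written for the structure $Y[-,z]$. The function $\wp_1$ used there is $2\pi iP_0$.

\begin{defn}
The space $\CC(\xi)$ of \emph{charged conformal blocks} consists of the linear functionals on $V$ that annihilate $a(f)b$ for all $c\in\Z$, $a\in V^{(c)}$, $b\in V$ and $f\in\CF_c(\xi)$. A \emph{flat section} over an open set is a holomorphic family $S$ of blocks such that
\begin{equation}\label{eq:flat}
\partial_l\bigl(S(v)\bigr)=S(D_lv),\qquad l=1,2,
\end{equation}
for all $v\in V$.
\end{defn}

We extend $S$ linearly over functions, and \eqref{eq:flat} then persists by the Leibniz rule. Every iterated derivative of $S(v)$ is therefore again a value of $S$. Consequently, \emph{a flat section over a connected open set that vanishes at one point is zero}.

Let $\CJ\subset\OO\otimes V$ be the $\OO$-span of the $a(f)b$ with $a\in V^{(c)}$, $b\in V$ and $f\in\CF_c$, for all $c$. A block at $\xi\in\CY$ annihilates the value at $\xi$ of each element of $\CJ$. The next lemma is the charged form of a standard computation (cf.\ \cite[Section 3.2]{SYZ}).

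\begin{lemma}\label{lem:D}
The operators $D_1$ and $D_2$ preserve $\CJ$.
\end{lemma}

\begin{proof}
Let $a\in V^{(c)}$ and $f\in\CF_c$, and expand $[D_l,a(f)]$ by \eqref{eq:comm}. The terms containing a derivative of $P_0$ take values in $\CJ$, since $P_0^{(j)}f\in\CF_c$ for $j\geq1$. What remains is $a(f_l)$, where
\[
f_1=\partial_1f+cP_0f,\qquad f_2=\partial_2f-P_0f'.
\]
Differentiating $f(qw)=y^cf(w)$ gives
\[
(\partial_1f)(qw)=y^c(\partial_1f+cf)(w),\qquad(\partial_2f)(qw)=y^c(\partial_2f-f')(w).
\]
Since $P_0(qw)=P_0(w)-1$ by \eqref{eq:period}, both $f_1$ and $f_2$ lie in $\CF_c$.
\end{proof}

\section{Finiteness of coinvariants}

A \emph{standard relation of charge $c$} is an element $a(f)b$ with $a\in V^{(c)}$, $b\in V$ and $f$ a standard function of charge $c$. By Lemma \ref{lem:P} it lies in $R_\infty\otimes V$. If $|c|\leq N$ it lies in $R\otimes V$ and in $\CJ$.

The following fact is well known. We give a proof because the generators need not have positive weight.

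\begin{lemma}\label{lem:C2}
The span $C'$ of the vectors $u_{(-j)}b$, with $u$ a generator, $j\geq2$ and $b\in V$, contains $V_{(-2)}V$.
\end{lemma}

\begin{proof}
Consider the products $a_{(-j)}b$ of a fixed weight, with $a,b$ homogeneous and $j\geq2$. They all vanish once $j$ is large, because weights are bounded below. We show that they lie in $C'$ by descending induction on $j$ and, for fixed $j$, by induction on the length of the monomial $a$.

For $a=\vac$ the product is zero. For $a=u_{(-m)}\bar a$ it is a combination of the vectors $u_{(-m-i)}\bar a_{(i-j)}b$ and $\bar a_{(-j-m-i)}u_{(i)}b$ with $i\geq0$. The only one not yet known to lie in $C'$ occurs when $m=1$, and it is
\[
u_{(-1)}\bar a_{(-j)}b=\bar a_{(-j)}u_{(-1)}b+\sum_{i\geq0}(-1)^i(u_{(i)}\bar a)_{(-j-1-i)}b.
\]
The right hand side lies in $C'$ by the two induction hypotheses.
\end{proof}

\begin{prop}\label{prop:finite}
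There are $v_1,\dots,v_r\in V$ which, together with the standard relations of charge $|c|\leq N$, span $R\otimes V$ over $R$.
\end{prop}

\begin{proof}
Let $C$ be the span of $C'$, the vectors $u_{(-1)}b$ with $u$ a generator of nonzero charge, and the vectors $a_{(0)}b$ with $a\in V^{(0)}$. A monomial of nonzero charge involves a generator of nonzero charge. So by Lemma \ref{lem:C2}, $V/C$ is a quotient of the space in \eqref{eq:ES}. Choose homogeneous $v_1,\dots,v_r$ spanning it. By \eqref{eq:leading}, a homogeneous element of $C$ is congruent, modulo the stated relations, to an $R$-linear combination of vectors of lower weight. Induction on the weight finishes the proof.
\end{proof}

\section{Trace functions and charged conformal blocks}

\subsection{Stable modules}

A $V$-module is \emph{stable} if it is a direct sum of finite dimensional joint eigenspaces of $L_0$ and $h_0$, its weights are bounded below, and its charges in each weight are bounded above. (Bounds refer to real parts.) For an irreducible stable module $W$, let $W_{\Top}$ be the subspace of lowest weight, and $W_{\peak}\subset W_{\Top}$ the subspace of highest charge.

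A \emph{creation operator} is a mode $u_n$ of a generator $u\in V^{(c)}$ with $(c,n)$ negative. It multiplies the eigenvalue of $y^{h_0}q^{L_0}$ by $\la_n^{-1}$, a nonconstant monomial of $\C[x,p]$. All other modes of generators map $W_{\peak}$ into itself. We need a spanning statement of Poincar\'e--Birkhoff--Witt type (cf.\ \cite{KL}).

\begin{lemma}\label{lem:PBW}
Let $M$ be a $V$-module generated by a finite dimensional subspace $Q$ on which $L_0$ and $h_0$ act by scalars $\D$ and $\mu$. Suppose that all modes of generators, other than the creation operators, preserve $Q$. Then
\[
g=y^{h_0-\mu}q^{L_0-\D}
\]
is diagonalisable on $M$, its eigenvalues are monomials of $\C[x,p]$ with finite multiplicities, and $Q$ is the eigenspace for $1$. In particular $M$ is stable.
\end{lemma}

\begin{proof}
Let $M'$ be the span of all products of creation operators applied to $Q$. Only finitely many such products give any one monomial, so it suffices to show that $M'=M$. The vectors $a_mv$ with $a\in V$, $m\in\Z$ and $v\in Q$ span $M$ \cite[Proposition 4.5.6]{LL}. We must therefore show that
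\[
Z=\{a\in V\mid a_mQ\subset M'\text{ for all }m\}
\]
is all of $V$.

Let $u$ be a generator. Put $\epsilon=1$ if its charge is negative and $\epsilon=0$ otherwise, so that $u_n$ is a creation operator exactly when $n<\epsilon$. For $f=w^\epsilon(w-1)^{-j}$ with $j\geq1$, we have $f_n^\infty=0$ for $n\geq\epsilon$ and $f_n^0=0$ for $n<\epsilon$. Hence \eqref{eq:Bor} gives $u(f)Z\subset Z$. By \eqref{eq:leading}, the span of the components of greatest weight of the elements of $Z$ is preserved by every $u_{(-j)}$. It contains $\vac$, so it equals $V$. Since weights are bounded below, $Z=V$.
\end{proof}

\subsection{Convergence and flatness}

Let $W$ be an irreducible stable module. Lemma \ref{lem:PBW} with $Q=W_{\peak}$ shows that
\[
S_W=y^\mu q^{\D-\mathsf c/24}\,s_W,\qquad\text{where}\quad s_W(u)=\tr_Wu_0\,g\in\C[\![x,p]\!].
\]
The series $s_W(u)$ is zero for $u$ of nonzero charge. For $u\in V^{(0)}$ its constant term is $\tr_{W_{\peak}}u_0$.

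\begin{prop}\label{prop:trace}
The map $s_W$ takes $V$ into $R$ and annihilates all standard relations. The function $S_W$ is a flat section over $\CY$.
\end{prop}

\begin{proof}
We begin with Zhu's computation, carried out in $\C(\!(x)\!)[\![p]\!]$. Let $a\in V^{(c)}$ and $b\in V^{(-c)}$, and put $t_n=\tr_Wb_{-n}a_ng$. Cyclicity of the trace gives $\tr_Wa_nb_{-n}g=\la_n^{-1}t_n$. By \eqref{eq:Bor},
\[
s_W(a(w^n)b)=(\la_n^{-1}-1)t_n,\qquad s_W\Bigl(a\bigl(\tfrac w{w-1}\bigr)b\Bigr)=\sum_{n>0}t_n+\sum_{n\leq0}\la_n^{-1}t_n,
\]
where the $n$th summand is divisible by $p^{|n|}$. When we substitute these into \eqref{eq:P}, everything cancels except for the omitted term:
\begin{equation}\label{eq:rec}
s_W(a(P_c)b)=\delta_{c,0}\tr_Wb_0a_0g.
\end{equation}
Now $(\hat\omega(1)a)_0=0$, so \eqref{eq:comm} gives $s_W(a(P_c^{(j)})b)=0$ for all $j\geq1$. Also $s_W(a(1)b)=0$ if $c=0$, as then $\la_0=1$. Thus $s_W$ annihilates all standard relations. Taking $a=h$ and $a=\hat\omega$ in \eqref{eq:rec} shows that $S_W$ satisfies \eqref{eq:flat} formally.

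Next we prove convergence. Let $\mathbf s$ be the column with entries $s_W(v_1),\dots,s_W(v_r)$. The Euler operator $x\partial_x+p\partial_p$ equals $(N+1)\partial_2-\partial_1$. So \eqref{eq:flat} and Proposition \ref{prop:finite} give
\[
(x\partial_x+p\partial_p)\,\mathbf s=B\,\mathbf s
\]
for a matrix $B$ over $R$. Fix $0<\rho<1$ and set $\|\sum c_{ij}x^ip^j\|=\sum|c_{ij}|\rho^{i+j}$, summing over the entries in the case of a matrix. This norm is submultiplicative, and $\|B\|<\infty$. Let $\beta_n$ be the norm of the part of $\mathbf s$ of degree $n$. Comparing the terms of degree at most $m$ gives
\[
\sum_{n\leq m}(n-\|B\|)\,\beta_n\leq0\qquad\text{for every }m.
\]
All but finitely many of the factors $n-\|B\|$ exceed $1$, so $\sum\beta_n<\infty$. Hence the entries of $\mathbf s$ lie in $R$, and $s_W(V)\subset R$ by Proposition \ref{prop:finite}.

The formal identities above are now identities of meromorphic functions. By Lemma \ref{lem:P}(3), $S_W$ is a block at each point of $\CY$.
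\end{proof}

\section{The stable Zhu algebra and the main theorem}

\subsection{The stable Zhu algebra}

Zhu's algebra $A(V)$ is the quotient of $V$ by the span of the vectors $a\bigl(\frac w{(w-1)^2}\bigr)b$. Its product satisfies
\begin{equation}\label{eq:Zhu}
a*b=a\bigl(\tfrac w{w-1}\bigr)b,\qquad a*b-b*a=a(1)b.
\end{equation}
It acts by zero modes on the top of any positive energy $V$-module. Every $A(V)$-module is the top of a positive energy module which it generates, and passage to the top is a bijection on isomorphism classes of irreducible modules (\cite[Section 2]{Z}; see \cite[Section 2]{DK} for general gradings). The algebra $A(V)$ is graded by charge, and the \emph{stable Zhu algebra} is
\[
A=A(V)^{(0)}\Big/\sum_{c>0}A(V)^{(-c)}*A(V)^{(c)}.
\]
It acts on $W_{\peak}$, and $h$ and $\omega$ are central in it. The construction in the next proof is that of \cite[Section 7.1]{AEL}, with stability supplied by Lemma \ref{lem:PBW}.

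\begin{prop}\label{prop:peak}
The map $W\mapsto W_{\peak}$ is a bijection between isomorphism classes of irreducible stable $V$-modules and of finite dimensional irreducible $A$-modules.
\end{prop}

\begin{proof}
Let $Q$ be a finite dimensional irreducible $A$-module. Then $h$ and $\omega$ act on it by scalars $\mu$ and $\D$. Let $A(V)^{(>0)}$ act on $Q$ by zero, and put
\[
\widetilde Q=A(V)\otimes_{A(V)^{(\geq0)}}Q.
\]
Here $h$ is diagonalisable with eigenvalues in $\mu-\Z_{\geq0}$, and the $\mu$-eigenspace is $Q$. Every proper submodule lies in the sum of the other eigenspaces. So $\widetilde Q$ has a unique irreducible quotient, and $Q$ embeds in it. The corresponding irreducible $V$-module is stable with peak $Q$, by Lemma \ref{lem:PBW}.

Conversely, let $W$ be irreducible and stable, and put $Q=W_{\peak}$. For $0\neq v\in Q$ we have $A(V)v=W_{\Top}$, and comparing charges gives $Av=Q$. So $Q$ is irreducible. It determines $W$, because $W_{\Top}$ is the irreducible quotient of $\widetilde Q$.
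\end{proof}

\subsection{Exhaustion by trace functions}\label{sec:exhaustion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ be the quotient of $R_\infty\otimes V$ by the submodule generated by all standard relations, and put $H_K=K\otimes_{R_\infty}H$. By Proposition \ref{prop:finite}, $H$ is generated by $v_1,\dots,v_r$. By Proposition \ref{prop:trace}, each $s_W$ is a linear functional on $H_K$.

\emph{Independence.} Let $W^1,\dots,W^k$ be pairwise nonisomorphic irreducible stable modules, and abbreviate $s_i=s_{W^i}$ and $S_i=S_{W^i}$. The peaks are distinct irreducible $A$-modules, so their characters are linearly independent. We may thus choose $a^j\in V^{(0)}$ such that the matrix $(s_i(a^j))$ is the identity at the cusp. Its determinant is then nonzero, so the $s_i$ are independent over $K$ and
\[
k\leq\dim_KH_K\leq r.
\]
In particular we may take the list $W^1,\dots,W^k$ to be complete. The same determinant shows that no nontrivial constant combination of the $S_i$ is zero. Being flat, such a combination vanishes at no point of $\CY$. This proves (1).

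\emph{Spanning at a generic point.} The space $H/\mathfrak mH$ is the quotient of $V$ by the values at the cusp of the standard relations. By Lemma \ref{lem:P}(1), these values include
\[
a\bigl(\tfrac w{(w-1)^2}\bigr)b\ \ (a\in V),\qquad a\bigl(\tfrac w{w-1}\bigr)b\ \ (a\in V^{(<0)}),\qquad a(1)b\ \ (a\in V^{(0)}),
\]
for all $b\in V$. With $a=h$, the last family gives all vectors of nonzero charge. By \eqref{eq:Zhu}, $H/\mathfrak mH$ is a quotient of $A/[A,A]$. Nakayama's lemma now gives
\[
\dim_KH_K\leq\dim A/[A,A].
\]
Assume that the right hand side equals $k$. For $A$ finite dimensional and semisimple this holds by Proposition \ref{prop:peak}. Then the $s_i$ form a basis of the dual of $H_K$. If $\bar e_1,\dots,\bar e_k\in K\otimes V$ represent the dual basis, each of the $r$ elements
\[
v_j-\sum_is_i(v_j)\,\bar e_i
\]
is a finite $K$-linear combination of standard relations.

Clear denominators, using Lemma \ref{lem:P}(2), and recall that $s_i$ and $S_i$ differ by a unit of $\OO$. We obtain $0\neq\varphi\in\OO$ and $e_i\in\OO\otimes V$ such that
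\begin{equation}\label{eq:key}
\varphi\,v\equiv\sum_{i=1}^kS_i(v)\,e_i\pmod{\CJ}
\end{equation}
for $v=v_1,\dots,v_r$. If $v$ is a standard relation of charge $|c|\leq N$, both sides are congruent to zero. So by Proposition \ref{prop:finite}, \eqref{eq:key} holds for all $v\in\OO\otimes V$.

\emph{Spanning at every point.} Apply $D_l$ to \eqref{eq:key}, as Lemma \ref{lem:D} allows, and subtract \eqref{eq:key} for the vector $D_lv$. Since the $S_i$ are flat, the result is
\[
(\partial_l\varphi)\,v\equiv\sum_{i=1}^kS_i(v)\,D_le_i\pmod{\CJ}.
\]
This has the same form as \eqref{eq:key}, so we may replace $\varphi$ by any of its iterated derivatives. Given $\xi\in\CY$, we can therefore assume that $\varphi(\xi)\neq0$. Evaluating \eqref{eq:key} at $\xi$ and applying any $\Phi\in\CC(\xi)$, we find
\[
\Phi=\sum_{i=1}^k\frac{\Phi(e_i(\xi))}{\varphi(\xi)}\,S_i(-,\xi).
\]
This proves (2).
\end{proof}

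\subsection{Stable rationality}

The following statement replaces \cite[Proposition 7.7]{AEL}.

\begin{prop}\label{prop:rational}
Let $V$ be stably rational. Then $A$ is finite dimensional and semisimple if and only if it is finite dimensional and multiplication by $h$ and by $\omega$ are diagonalisable on it.
\end{prop}

\begin{proof}
The condition is necessary because $h$ and $\omega$ are central. Suppose that it holds, and let $Q\subset A$ be a joint eigenspace. Form $\widetilde Q$ as in Proposition \ref{prop:peak}, and take a positive energy module $M$ generated by its top $\widetilde Q$. By Lemma \ref{lem:PBW}, $M$ is a finitely generated stable module in which $Q$ is a joint eigenspace of $L_0$ and $h_0$. So $M$ is a direct sum of irreducible stable modules, and $Q$ is the direct sum of their peaks. By Proposition \ref{prop:peak}, $A$ is a semisimple module over itself.
\end{proof}

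\section{Modularity of the connection}

We treat the two kinds of Jacobi transformation $(\al,\tau)\mapsto(\tilde\al,\tilde\tau)$ together, using the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
(\tilde\al,\tilde\tau)&J&\nu&\gamma&\sigma\\ \hline
\bigl(\frac{\al}{c\tau+d},\frac{a\tau+b}{c\tau+d}\bigr)&c\tau+d&c\al/J&c/(2\pi iJ)&2\pi ic\al^2/J\\
(\al+m\tau+n,\tau)&1&-m&0&-2\pi i(m^2\tau+2m\al)
\end{array}
\]
Put $h_{[1]}=h(z)$ and $L_{[0]}=\hat\omega(z)$, in the notation $a(f)$ with $f=z=\log w$. Set $G_0=e^{\nu h_{[1]}}J^{L_{[0]}}$ and $G=e^{\kappa\sigma}G_0$, and define
\begin{equation}\label{eq:transform}
\tilde S(u,\tilde\al,\tilde\tau)=S(Gu,\al,\tau).
\end{equation}
This is the action of \cite[Theorem 1.3]{AEL}, our $h_{[1]}$ being $2\pi i$ times theirs.

\begin{prop}\label{prop:Jacobi}
If $S$ is a flat section, then so is $\tilde S$.
\end{prop}

\begin{proof}
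Regard functions of $w$ as functions of $z$. For $u\in V^{(\ell)}$, exponentiating the commutator formula gives
\begin{equation}\label{eq:conj}
G\,u(f)\,G^{-1}=J^{-1}(G_0u)\bigl(e^{\ell\nu z}f(z/J)\bigr).
\end{equation}
The map $f\mapsto e^{\ell\nu z}f(z/J)$ takes $\CF_\ell(\tilde\al,\tilde\tau)$ to $\CF_\ell(\al,\tau)$. One sees this by shifting $z$ by $2\pi i$ and $2\pi i\tau$, using $1/J=a-c\tilde\tau$ and $\tau/J=d\tilde\tau-b$ in the modular case. So $\tilde S$ is a family of blocks.

Blocks annihilate $h(1)V$ and $\hat\omega(1)V$, so in \eqref{eq:flat} we may replace $P_0$ by
\[
\zeta=P_0-\tfrac12=z^{-1}-\sum_{j\geq1}(2\pi i)^{-2j}G_{2j}(\tau)z^{2j-1},
\]
where the $G_{2j}$ are the Eisenstein series. Write $\tilde\zeta$ for this function at $\tilde\tau$. The transformation laws of the $G_{2j}$ amount to $J^{-1}\tilde\zeta(z/J)=\zeta(z)+\gamma z$. We also have $G_0h=J(h+2\kappa\nu\vac)$ and $G_0\hat\omega=J^2(\hat\omega+\nu h+\kappa\nu^2\vac)$. Hence \eqref{eq:conj} gives
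\begin{align*}
G\,h(\tilde\zeta)\,G^{-1}&=J\bigl(h(\zeta)+T_1\bigr),&T_1&=\gamma h_{[1]}+2\kappa\nu,\\
G\,\hat\omega(\tilde\zeta)\,G^{-1}&=J^2\bigl(\hat\omega(\zeta)+\nu h(\zeta)+T_2\bigr),&T_2&=\gamma(L_{[0]}+\nu h_{[1]})+\kappa\nu^2.
\end{align*}
On the other hand, $\tilde\partial_1=J\partial_1$ and $\tilde\partial_2=J^2(\partial_2+\nu\partial_1)$. The derivations $\partial_1$ and $\partial_2+\nu\partial_1$ send $(\sigma,\nu,\log J)$ to $(2\nu,\gamma,0)$ and $(\nu^2,0,\gamma)$ respectively. Since $[h_{[1]},L_{[0]}]=h_{[1]}$, they send $G$ to $T_1G$ and $T_2G$. Differentiating \eqref{eq:transform} now gives \eqref{eq:flat} for $\tilde S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Jacobi}]
The set $\CX$ is connected and Jacobi invariant. The coefficients produced in the proof of Proposition \ref{prop:finite} are polynomials in the Laurent coefficients of the $P_c$ with $|c|\leq N$, so they are holomorphic on $\CX$. A flat section $S$ is thus determined by the column $\mathbf S=(S(v_j))$, which satisfies linear equations $\partial_l\mathbf S=B_l\mathbf S$ with $B_l$ holomorphic on $\CX$. Hence $S$ continues along every path in $\CX$. The continuation is a flat section, by the identity theorem and Lemma \ref{lem:P}(3).

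By Proposition \ref{prop:Jacobi}, this applies to the transform of $S_{W^i}$. By Theorem \ref{thm:main}, its continuation to $\CY$ agrees at one point with a linear combination of trace functions. Both are flat, so they agree identically.
\end{proof}

\section{An example}\label{sec:example}

We show that stable rationality, as defined in \cite[Definition 7.1]{AEL}, cannot replace the hypothesis of Theorem \ref{thm:main}(2). The reason is that $h$ may fail to see a tensor factor of $V$.

Let $U=L_{-4/3}(\sll_2)$. It is quasi-lisse \cite{Ara}. Its modules in category $\OO$ are direct sums of irreducible ones, of highest weights $0$, $-2/3$ and $-4/3$ \cite{AM}. Its normalised character is $\chi(\tau)=\eta(3\tau)^3/\eta(\tau)^3$ \cite{KW}.

Let $L=L_1(\sll_2)$, with the Weyl vector $\rho$ as current, so that $\kappa=1/4$. Every $L$-module is a direct sum of copies of two irreducible modules $L^0$ and $L^1$ \cite{DLM97}. Their characters are $\chi_i(\al,\tau)=\eta(\tau)^{-1}\sum_{n\in\Z+i/2}y^nq^{n^2}$.

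\begin{prop}
The vertex algebra $V=U\otimes L$, with $h=\vac\otimes\rho$, is finitely strongly generated with $N=1$, stably quasi-lisse and stably rational. Its trace functions on irreducible stable modules fail to span $\CC(\xi)$ for some $\xi\in\CY$.
\end{prop}

\begin{proof}
The six affine currents strongly generate $V$ and have charges $0,\pm1$. We have $R_V^h=R_U\otimes R_L^\rho$, and the second factor is finite dimensional and local. So $V$ is stably quasi-lisse.

A finitely generated stable $V$-module has the form $(M_0\otimes L^0)\oplus(M_1\otimes L^1)$, with $M_i$ finitely generated $U$-modules. The product of $M_i$ with the highest weight vector of $L^i$ has a single charge. So $M_i$ is a sum of finite dimensional $L_0$-eigenspaces, with weights bounded below. It therefore lies in category $\OO$ and is $\sll_2$-integrable, and so it is a direct sum of copies of $U$. Hence $V$ is stably rational, with irreducible stable modules $U\otimes L^i$. Their trace functions $S_0,S_1$ satisfy $S_i(\vac)=\chi\chi_i$.

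Suppose that $S_0$ and $S_1$ span at every point of $\CY$. The transformation $(\tilde\al,\tilde\tau)=(\al/\tau,-1/\tau)$ takes the point $(\frac{1-i}2,i)\in\CY$ to a point of $\CY$. Near the latter point, the flat section $\tilde S_0+\tilde S_1$ must be a constant combination of $S_0$ and $S_1$. By the theta transformation formula,
\[
(\tilde S_0+\tilde S_1)(\vac,\tilde\al,\tilde\tau)=\sqrt2\,\chi(\tau)\,\chi_0(\tilde\al,\tilde\tau).
\]
Since $\chi_0$ and $\chi_1$ are independent as functions of their first argument, $\chi(\tau)$ is a constant multiple of $\chi(-1/\tau)$. But $\chi(\tau)$ begins with $q^{1/4}$, whereas
\[
\chi(-1/\tau)=3^{-3/2}\,\eta(\tau/3)^3/\eta(\tau)^3
\]
begins with a nonzero multiple of $q^{-1/12}$. This is a contradiction.
\end{proof}

\end{document}
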